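\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\im}{\operatorname{Im}}

\title[A short proof of fourth-order decay estimates]
{A short proof of the decay estimates for fourth-order
Schr\"odinger operators in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the $L^1-L^\infty$ estimates of Li, Soffer and Yao for
$H=\Delta^2+V$ on $\R^2$, covering every type of zero resonance and the zero
eigenvalue. The perturbed resolvent is not expanded and the resonances are not
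classified. We prove one weighted bound for the inverse of the Birman--Schwinger
operator at imaginary energies, where it comes from positivity, and carry it to
real energies by Cramer's rule. The argument also lowers the decay required of
$V$ in the resonant cases, and replaces the regularizing factor $H^{3/2}$ of the
original theorem by $H^{1/2}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Backgrounds}
Let
\[
H=\Delta^2+V\quad\text{on } L^2(\R^2),\qquad
|V(x)|\lesssim\langle x\rangle^{-\beta},
\]
where $V$ is real and measurable. The kernel bounds of Ben-Artzi, Koch and Saut
\cite{BKS} give $\|e^{-it\Delta^2}\|_{L^1\to L^\infty}\lesssim|t|^{-1/2}$.
Whether this rate survives the perturbation depends on the solutions of
$H\phi=0$.

Decay estimates for $\Delta^2+V$ were obtained by Feng, Soffer and Yao
\cite{FSY}, and then, allowing zero resonances, by Erdo\u{g}an, Green and Toprak
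\cite{EGT} in dimension three, Green and Toprak \cite{GT} in dimension four, and
Soffer, Wu and Yao \cite{SWY} in dimension one. Dimension two was treated by Li,
Soffer and Yao \cite{LSY}. Like the works \cite{Sch,EG} on $-\Delta+V$ in the
plane, their proof begins by expanding the perturbed resolvent at zero with the
inversion scheme of Jensen and Nenciu \cite{JN}. For $\Delta^2+V$ this takes six
nested projections and leads to five different expansions. The terms are then
estimated one at a time, and the ranges of the projections are identified with
spaces of solutions of $H\phi=0$.

More recently, Chen, Cheng, Wan and Yao \cite{CCWY} derived such expansions in a
block form, and Cheng, Soffer, Wu and Yao \cite{CSWY} obtained expansions for
$(-\Delta)^m+V$ in low even dimensions. Using \cite{CCWY}, Wan and Yao \cite{WY}
found decay rates for $H^{\alpha/4}e^{-itH}P_{ac}(H)$ for all threshold types,
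with $\beta>11$, $14$ or $18$ according to the type. Their results go well
beyond \cite{LSY}, and their proof also proceeds through a classification and an
expansion for each type.

The purpose of this paper is to show that the theorem of \cite{LSY} needs only
an upper bound for the resolvent, and that this bound can be proved without
computing any coefficient of the expansion.

\subsection{Main results}
We write $\langle x\rangle=(1+|x|^2)^{1/2}$ and denote by $P_{ac}(H)$ the
projection onto the absolutely continuous subspace of $H$. Fix
$\chi\in C_c^\infty(\R)$ equal to $1$ near $0$, and put
$\widetilde\chi=1-\chi$. Solutions of $H\phi=0$ are understood as distributions.

\begin{theorem}\label{thm:main}
Let $|V(x)|\lesssim\langle x\rangle^{-\beta}$ with $\beta>10$, and suppose that
$H$ has no positive eigenvalues.

\textup{(i)} If $H\phi=0$ has no nonzero bounded solution, then
\[
\|e^{-itH}P_{ac}(H)\|_{L^1\to L^\infty}\lesssim|t|^{-1/2}.
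\]

\textup{(ii)} If $\beta>14$ and $s\ge\frac12$, then, with no assumption at zero
energy,
\[
\|H^{s}e^{-itH}P_{ac}(H)\chi(H)\|_{L^1\to L^\infty}\lesssim|t|^{-1/2}.
\]

\textup{(iii)} With no assumption at zero energy,
\[
\|e^{-itH}P_{ac}(H)\widetilde\chi(H)\|_{L^1\to L^\infty}\lesssim|t|^{-1/2}.
\]
\end{theorem}

\begin{remark}\label{rem:LSY}
Theorem \ref{thm:main} contains all four parts of \cite[Theorem 1.1]{LSY}.

(a) The estimate in (i) is asserted there when zero is a regular point
($\beta>10$) or a resonance of the first kind ($\beta>14$). By the definitions
preceding that theorem, there is no nonzero bounded solution in either case.
The paper \cite{LSY} also defines the threshold types through projections.
Remark \ref{rem:proj} shows that this definition is covered too.

(b) The remaining assertions there assume $\beta>18$. They are (iii), together
with (ii) for $s=\frac12$ (second kind) or $s=\frac32$ (third kind or
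eigenvalue). The high energy estimate is understood on the range of
$P_{ac}(H)$, as in \cite[Theorem 3.2]{LSY}.

(c) We do not recover the finer rates of \cite{WY}.
\end{remark}

\subsection{The outline of proof}
Let $v=|V|^{1/2}$, and let $U=1$ where $V\ge0$ and $U=-1$ elsewhere. As usual,
the problem is to invert $M(\lambda)=U+v(\Delta^2-\lambda^4)^{-1}v$ for small
$\lambda$. We introduce an explicit weight $D(\lambda)$, which involves only the
moments of $vf$ of order at most two, and prove that
\begin{equation}\label{eq:key}
D(\lambda)M(\lambda)^{-1}D(\lambda)\ \text{ and its }\
\lambda\partial_\lambda\text{ derivative are bounded as }\lambda\downarrow0 .
\end{equation}
There are two steps.

First we take $\lambda^4=i\mu^4$. Then
$\im\langle Mf,f\rangle=\mu^4\|(\Delta^2-i\mu^4)^{-1}vf\|^2$, and by Plancherel's
theorem this controls the moments of $vf$. This gives the bound needed for
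(ii) on the ray $\arg\lambda=\pi/8$, whatever happens at zero. For (i) we add one
compactness argument.

Next we change the ray. Up to a negligible error, $DM^{-1}D$ is a quotient of
two polynomials in $\log\lambda$ with meromorphic coefficients. Its norm is
therefore comparable to $|\lambda|^p|\log\lambda|^q$ in a whole sector, for some
integers $p,q$ which we never have to find. A bound on one ray thus holds on
all rays, and Cauchy's estimate bounds the derivative.

Once \eqref{eq:key} is known, a single oscillatory integral estimate finishes the
proof at all energies.

Several ingredients have earlier sources. The reduction to $M(\lambda)^{-1}$ and
to oscillatory integrals is that of \cite{LSY} and the works before it. Weighting
moment projections by powers of $\lambda$ appears in \cite{CHHZ,CCWY}. The
structure of threshold expansions in powers and logarithms goes back to Vainberg
\cite{Va} and Murata \cite{Mu}; see M\"uller and Strohmaier \cite{MS} for a
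general Fredholm theory, and Christiansen and Datchev \cite{CD} for its use in the
plane. Our use of the imaginary part is in the spirit of Mourre's quadratic
estimate \cite{Mo}, and Lemma \ref{lem:inv} is Agmon's argument \cite{Ag}. What we
add is the way these are combined to prove \eqref{eq:key}. Apart from basic
operator theory, we quote only classical facts on Bessel functions and van der
Corput's lemma.

Section \ref{sec:res} treats the free resolvent and states \eqref{eq:key} as
Theorem \ref{thm:key}. Section \ref{sec:main} deduces Theorem \ref{thm:main}.
Section \ref{sec:key} proves Theorem \ref{thm:key}, using one fact about bounded
solutions which is checked in Section \ref{sec:sol}.

\section{Resolvent estimates near zero}\label{sec:res}

From now on $\beta>10$ and $H$ has no positive eigenvalues. We also assume
$V\not\equiv0$, since otherwise only the free term occurs in \eqref{eq:RV} below.

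We write $\|\cdot\|$ for the $L^2$ norm and for the operator norm on $L^2$, and put
\[
\langle f,g\rangle=\int f\bar g,\qquad (f,g)=\int fg,\qquad
\hat u(\xi)=\int e^{-ix\cdot\xi}u(x)\,dx .
\]
For a $C^1$ function $A$ of $\lambda>0$ with values in a Banach space,
$A=O_1(w)$ means
\[
\|A(\lambda)\|+\lambda\|A'(\lambda)\|\lesssim w(\lambda).
\]
Such bounds can be multiplied. If $A=O_1(1)$ and $A^{-1}$ is uniformly bounded,
then $A^{-1}=O_1(1)$. Implicit constants never depend on $\lambda,t,x,y$.

\subsection{The free resolvent}
Let $\Sigma=\{\lambda\ne0:0\le\arg\lambda\le\pi/8\}$. For $\lambda\in\Sigma$ let
$R_0(\lambda)$ be the operator with kernel
\[
R_0(\lambda)(x,y)=\lambda^{-2}F(\lambda|x-y|),\qquad
F(z)=\frac i8H_0^{(1)}(z)-\frac1{4\pi}K_0(z).
\]
If $\arg\lambda>0$, then
\[
R_0(\lambda)=\frac1{2\lambda^2}
\big[(-\Delta-\lambda^2)^{-1}-(-\Delta+\lambda^2)^{-1}\big]
=(\Delta^2-\lambda^4)^{-1},
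\]
and for $\lambda>0$ it is the boundary value of this resolvent. The series and
the asymptotics of Bessel functions \cite[Chapter 9]{AS} give
\begin{gather}
F(z)=\sum_{k\ge0}(a_k+b_k\log z)z^{2k},\qquad b_0=0,\quad b_1=\frac1{8\pi},
\label{eq:F1}\\
|F(z)|+|F'(z)|\lesssim1\quad(z\in\Sigma),\qquad
\big|\partial_r^k\big(e^{-ir}F(r)\big)\big|\lesssim_k r^{-k}\quad(r\ge1,\ k\ge0).
\label{eq:F2}
\end{gather}
Here $\sum a_kz^{2k}$ and $\sum b_kz^{2k}$ are entire. Also
$\im F(r)=\frac18J_0(r)$ for $r>0$.

Define orthogonal projections $P_0,\dots,P_3$ with sum $I$ as follows: for
$j\le2$, the range of $P_0+\dots+P_j$ is the space of functions $pv$ with $p$ a
polynomial of degree at most $j$. They have mutually orthogonal ranges and
commute with complex conjugation, so $(P_jf,g)=(f,P_jg)$. The moments
$m_\alpha(f)=\int x^\alpha vf$ satisfy
\begin{equation}\label{eq:mom}
\|P_jf\|\lesssim\sum_{|\alpha|\le j}|m_\alpha(f)|\quad(j\le2),\qquad
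|m_\alpha(f)|\lesssim\sum_{j\le|\alpha|}\|P_jf\|\quad(|\alpha|\le2).
\end{equation}
In particular $m_\alpha(P_jf)=0$ for $|\alpha|<j$.

Fix $\eta\in C_c^\infty(\R^2)$ equal to $1$ on the unit disc, and set
\[
\Phi_0(X)=\eta(X)F(|X|),\qquad \Phi_1(X)=(1-\eta(X))F(|X|).
\]
By \eqref{eq:F2} we have $|\Phi_0|+|X||\nabla\Phi_0|\lesssim1$ and, for each
$\alpha$,
\begin{equation}\label{eq:Phi1}
\partial^\alpha\Phi_1(X)=e^{i|X|}\omega_\alpha(X),\qquad
|\omega_\alpha|+|X||\nabla\omega_\alpha|\lesssim1 .
\end{equation}
For $\lambda>0$, $x\in\R^2$ and $\sigma\in\{0,1\}$ define
$k_x^\sigma=k_x^\sigma(\lambda)\in L^2$ by
\[
k_x^\sigma(y)=e^{-i\sigma\lambda|x|}\,\Phi_\sigma(\lambda(x-y))\,v(y),
\]
so that
\begin{equation}\label{eq:split}
\lambda^2R_0(\lambda)(x,\cdot)\,v=k_x^0+e^{i\lambda|x|}k_x^1 .
\end{equation}

\begin{lemma}\label{lem:k}
Uniformly in $x$ and $\sigma$, we have $k_x^\sigma=O_1(1+\lambda)$ for
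$\lambda>0$. For $0<\lambda\le\frac12$,
\[
P_jk_x^\sigma=O_1(w_j),\qquad
(w_0,w_1,w_2,w_3)=\big(1,\ \lambda,\ \lambda^2|\log\lambda|,\ \lambda^2\big).
\]
\end{lemma}

\begin{proof}
Let $\sigma=1$. By \eqref{eq:Phi1} and $\big||x-y|-|x|\big|\le|y|$,
\begin{align*}
\partial_y^\alpha\big[e^{-i\lambda|x|}\Phi_1(\lambda(x-y))\big]
&=(-\lambda)^{|\alpha|}e^{i\lambda(|x-y|-|x|)}\omega_\alpha(\lambda(x-y))\\
&=O_1\big(\lambda^{|\alpha|}(1+\lambda|y|)\big).
\end{align*}
The case $\alpha=0$ gives the first claim. For $\lambda\le\frac12$, Taylor's
formula in $y$ shows that the function in brackets differs from a polynomial of
degree less than $j$ by $O_1(\lambda^j\langle y\rangle^{j+1})$. Now $P_j$
annihilates $v$ times such a polynomial, and $\langle y\rangle^4v\in L^2$ because
$\beta>10$. Hence $P_jk_x^1=O_1(\lambda^j)$, which is enough.

Let $\sigma=0$. Clearly $k_x^0=O_1(1)$. Since $F(|X|)$ is a fundamental solution
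of $\Delta^2-1$, we have $(\Delta^2-1)\Phi_0=\delta_0+\zeta$ with
$\zeta\in C_c^\infty$. Thus $\widehat\Phi_0$ is smooth and equals
$(1+\hat\zeta)/(|\xi|^4-1)$ for $|\xi|>1$, so
$|\widehat\Phi_0|+|\xi||\nabla\widehat\Phi_0|\lesssim\langle\xi\rangle^{-4}$. If $f$
is a unit vector in the range of $P_j$, its moments of order less than $j$
vanish, and so $|\widehat{vf}(\xi)|\lesssim\min(|\xi|^j,1)$. Therefore
\[
(k_x^0,f)=\frac1{4\pi^2}\int e^{ix\cdot\xi}\,\lambda^{-2}
\widehat\Phi_0(\xi/\lambda)\,\widehat{vf}(\xi)\,d\xi
=O_1\Big(\lambda^2\int\frac{\min(|\xi|^j,1)}{(\lambda+|\xi|)^4}\,d\xi\Big)
=O_1(w_j).
\]
Taking the supremum over $f$ completes the proof.
\end{proof}

\subsection{The perturbed resolvent}
For $\lambda\in\Sigma$ put $M(\lambda)=U+vR_0(\lambda)v$. By \eqref{eq:F2},
$M(\lambda)-U$ is a Hilbert--Schmidt operator, continuous on $\Sigma$ and $C^1$ on
$(0,\infty)$. If $\arg\lambda>0$, then
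\begin{equation}\label{eq:Im}
\im\langle M(\lambda)f,f\rangle=\im(\lambda^4)\,\|R_0(\lambda)vf\|^2 .
\end{equation}

\begin{lemma}\label{lem:inv}
$M(\lambda)$ is invertible for every $\lambda\in\Sigma$.
\end{lemma}

\begin{proof}
By the Fredholm alternative it suffices to prove injectivity. Let
$M(\lambda)f=0$, $u=vf$ and $w=R_0(\lambda)u$. Then $Uf=-vw$, so we must show that
$w=0$. If $\arg\lambda>0$, this follows from \eqref{eq:Im}. If $\lambda>0$, then
$\im F=\frac18J_0$ gives
\[
0=\im\langle M(\lambda)f,f\rangle
=\frac1{16\pi\lambda^2}\int_{S^1}|\hat u(\lambda\theta)|^2\,d\theta .
\]
So $\hat u\in C^1\cap L^2$ vanishes on $|\xi|=\lambda$, and
$\hat u/(|\xi|^4-\lambda^4)\in L^2$. By dominated convergence,
$(\Delta^2-\lambda^4-i\varepsilon)^{-1}u$ converges in $L^2$ as
$\varepsilon\downarrow0$, and its pointwise limit is $w$. Hence $w\in L^2$ and
$(\Delta^2-\lambda^4)w=u=-Vw$. As $\lambda^4$ is not an eigenvalue, $w=0$.
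\end{proof}

For $\lambda\in\Sigma$ define
\begin{equation}\label{eq:sym}
R_V(\lambda)=R_0(\lambda)-R_0(\lambda)vM(\lambda)^{-1}vR_0(\lambda).
\end{equation}
If $\arg\lambda>0$, the second resolvent identity gives
$(H-\lambda^4)^{-1}vUM(\lambda)=R_0(\lambda)v$, and hence
$R_V(\lambda)=(H-\lambda^4)^{-1}$.

We distinguish two cases, which correspond to parts (i) and (ii) of Theorem
\ref{thm:main}.

\smallskip
\noindent\textbf{Case A.} $\beta>10$, the equation $H\phi=0$ has no nonzero
bounded solution, and
\[
D(\lambda)=\lambda^{-1}P_0+P_1+\lambda\log\lambda\,(P_2+P_3).
\]
\textbf{Case B.} $\beta>14$, and
\[
D(\lambda)=\lambda^{-1}P_0+P_1+\lambda P_2+\lambda^2P_3 .
\]

\begin{theorem}\label{thm:key}
In both cases there is $\lambda_0\in(0,\frac12)$ such that
\[
D(\lambda)M(\lambda)^{-1}D(\lambda)=O_1(1),\qquad0<\lambda\le\lambda_0 .
\]
\end{theorem}

The proof is given in Section \ref{sec:key}.

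\section{The proof of Theorem \ref{thm:main}}\label{sec:main}

By \eqref{eq:F2} and Lemma \ref{lem:inv}, the kernel $R_V(\lambda)(x,y)$ is
continuous in $\lambda\in\Sigma$, and bounded in $x,y$ locally uniformly in
$\lambda$. So the spectrum of $H$ in $(0,\infty)$ is absolutely continuous. The
negative spectrum is discrete by Weyl's theorem, and thus
$P_{ac}(H)=\mathbf 1_{(0,\infty)}(H)$. Since $H$ commutes with complex
conjugation, Stone's formula shows that for $\psi\in C_c(0,\infty)$ the operator
$\psi(H^{1/4})e^{-itH}P_{ac}(H)$ has the kernel
\begin{equation}\label{eq:Stone}
\frac4\pi\int_0^\infty e^{-it\lambda^4}\psi(\lambda)\,\lambda^3
\im R_V(\lambda)(x,y)\,d\lambda .
\end{equation}
By \eqref{eq:split} and \eqref{eq:sym},
\begin{equation}\label{eq:RV}
\lambda^2R_V(\lambda)(x,y)=F(\lambda|x-y|)
-\sum_{\sigma,\nu\in\{0,1\}}e^{i\lambda(\sigma|x|+\nu|y|)}A_{\sigma\nu},
\end{equation}
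where
\[
A_{\sigma\nu}=A_{\sigma\nu}(\lambda;x,y)
=\lambda^{-2}\big(M(\lambda)^{-1}k_y^\nu,\,k_x^\sigma\big).
\]
The theorem will follow from two bounds on these amplitudes, both uniform in
$x$ and $y$.

\begin{proposition}[Low energy]\label{prop:low}
On $(0,\lambda_0]$ we have $A_{\sigma\nu}=O_1(1)$ in Case A and
$A_{\sigma\nu}=O_1(\lambda^{-2})$ in Case B.
\end{proposition}

\begin{proposition}[High energy]\label{prop:high}
For each $\lambda_1>0$ we have $A_{\sigma\nu}=O_1(1)$ on $[\lambda_1,\infty)$.
\end{proposition}

\subsection{The oscillatory integral}

\begin{lemma}\label{lem:osc}
Let $a\in C_c^1(0,\infty)$ satisfy $|a|+\lambda|a'|\le1$. Then for all
$\rho\in\R$ and $t\ne0$,
\[
\Big|\int_0^\infty e^{-it\lambda^4+i\rho\lambda}\,\lambda\,a(\lambda)\,d\lambda\Big|
\le C|t|^{-1/2},
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
By conjugation and scaling we may take $t=1$. Put
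$p(\lambda)=\lambda^4-\rho\lambda$, $b=\lambda a$ and $\kappa=|\rho/4|^{1/3}$. Then
$|b|\le\lambda$ and $|b'|\le1$, so the interval $(0,1)$ contributes $O(1)$. On
$J=[\kappa/2,2\kappa]\cap[1,\infty)$ we have $p''\ge3\kappa^2$. If $J$ is not
empty, van der Corput's lemma \cite[p.~334]{St} gives
\[
\Big|\int_Je^{-ip}b\Big|\lesssim(\min_Jp'')^{-1/2}
\Big(\sup_J|b|+\int_J|b'|\Big)\lesssim1 .
\]
The set $[1,\infty)\setminus J$ consists of at most two intervals, on which
$|p'|\ge4|\lambda^3-\kappa^3|\ge3\lambda^3$. There $|b/p'|\lesssim\lambda^{-2}$ and
$|(b/p')'|\lesssim\lambda^{-3}$, so one integration by parts gives $O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In parts (i), (ii) and (iii) take, respectively,
\[
\psi(\lambda)=1,\qquad\psi(\lambda)=\lambda^{4s}\chi(\lambda^4),\qquad
\psi(\lambda)=\widetilde\chi(\lambda^4).
\]
In each case $\psi=O_1(1)$ on $(0,\infty)$, and $\psi A_{\sigma\nu}=O_1(1)$ by
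Propositions \ref{prop:low} and \ref{prop:high}. The free term in \eqref{eq:RV} is
\[
F(\lambda|x-y|)=\Phi_0(\lambda(x-y))+e^{i\lambda|x-y|}\omega_0(\lambda(x-y)),
\]
and both of its amplitudes are $O_1(1)$. Hence $\psi\lambda^2R_V(\lambda)(x,y)$ is a
sum of six terms $e^{i\rho\lambda}O_1(1)$, with $\rho$ real and independent of
$\lambda$. The same is true of the product of $\psi$ with the complex conjugate of
$\lambda^2R_V(\lambda)(x,y)$.

Let $\psi_N(\lambda)=\psi(\lambda)\chi(\lambda/N)\widetilde\chi(N\lambda)$. The two
cutoffs are $O_1(1)$ uniformly in $N$. So \eqref{eq:Stone} and Lemma \ref{lem:osc}
give
\[
\big|\langle\psi_N(H^{1/4})e^{-itH}P_{ac}(H)f,g\rangle\big|
\lesssim|t|^{-1/2}\|f\|_{L^1}\|g\|_{L^1},\qquad f,g\in L^1\cap L^2,
\]
uniformly in $N$. Finally, $\psi_N\to\psi$ boundedly on $(0,\infty)$, and the
spectral theorem allows us to let $N\to\infty$.
\end{proof}

\subsection{Low energy estimates}

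\begin{proof}[Proof of Proposition \ref{prop:low}]
Since $D=D(\lambda)$ is symmetric for the pairing $(\cdot,\cdot)$,
\[
A_{\sigma\nu}=\lambda^{-2}\big((DM^{-1}D)\,D^{-1}k_y^\nu,\ D^{-1}k_x^\sigma\big).
\]
By Lemma \ref{lem:k}, the four components $P_jD^{-1}k_x^\sigma$ are $O_1$ of
\[
\lambda,\ \ \lambda,\ \ \lambda,\ \ \lambda/|\log\lambda|\quad\text{in Case A},
\qquad
\lambda,\ \ \lambda,\ \ \lambda|\log\lambda|,\ \ 1\quad\text{in Case B}.
\]
Thus $D^{-1}k_x^\sigma$ is $O_1(\lambda)$ in Case A and $O_1(1)$ in Case B. Now apply
Theorem \ref{thm:key}.
\end{proof}

\subsection{Large energy estimates}

\begin{proof}[Proof of Proposition \ref{prop:high}]
By \eqref{eq:F2}, $R_0(\lambda)(x,y)=O_1\big(\lambda^{-2}(1+\lambda|x-y|)\big)$.
Taking Hilbert--Schmidt norms, we get $M-U=O_1(\lambda^{-1})$ on
$[\lambda_1,\infty)$. By Lemma \ref{lem:inv}, $M^{-1}$ is continuous there, and it
tends to $U$ at infinity. So it is bounded, and therefore $O_1(1)$. Lemma
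\ref{lem:k} now gives $A_{\sigma\nu}=O_1\big(\lambda^{-2}(1+\lambda)^2\big)=O_1(1)$.
\end{proof}

\section{The proof of Theorem \ref{thm:key}}\label{sec:key}

In this section $|\lambda|\le\frac12$. Put $n=4$ in Case A and $n=6$ in Case B, and
fix $\epsilon\in(0,1)$ with $\beta>2(n+\epsilon)+2$. Let $F_n$ be the sum of the
terms with $2k\le n$ in \eqref{eq:F1}, and let $M_n(\lambda)$ be $U$ plus the
operator with kernel $\lambda^{-2}v(x)F_n(\lambda|x-y|)v(y)$. By \eqref{eq:F1} for
small $z$ and \eqref{eq:F2} for large $z$,
\[
|(F-F_n)(z)|+|z|\,|(F-F_n)'(z)|\lesssim|z|^{n+\epsilon},\qquad z\in\Sigma .
\]
The kernel $v(x)|x-y|^{n+\epsilon}v(y)$ is square integrable. Hence
$M-M_n=O(|\lambda|^{n-2+\epsilon})$ on $\Sigma$. In both cases
$D^{-1}=O(|\lambda|^{1-n/2})$. For $\lambda>0$ these two bounds hold with $O_1$ in
place of $O$. Consequently
\begin{equation}\label{eq:err}
D^{-1}(M-M_n)D^{-1}=O(|\lambda|^\epsilon)\ \text{ on }\Sigma,\qquad
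D^{-1}(M-M_n)D^{-1}=O_1(\lambda^\epsilon)\ \text{ for }\lambda>0 .
\end{equation}

We also record the first terms of $M$. Let $G_0$ be the operator with kernel
$b_1|x-y|^2\log|x-y|$, and let $T_0=U+vG_0v$. Write
\[
m_0=\int vf,\qquad\mathbf m=\int x\,vf,\qquad\tau=\int|x|^2vf .
\]
Then for $\lambda\in\Sigma$, with an error measured in $L^2$,
\begin{equation}\label{eq:first}
Mf=T_0f+\frac{a_0m_0}{\lambda^2}\,v
+(a_1+b_1\log\lambda)\big(m_0|x|^2-2\,\mathbf m\cdot x+\tau\big)v
+O(|\lambda|\,\|f\|).
\end{equation}

\subsection{Imaginary energies}
Here $\lambda=e^{i\pi/8}\mu$ with $\mu>0$, so that $\lambda^4=i\mu^4$. Define
\[
N_\mu(f)^2=\sum_{j=0}^3\mu^{2j-2}\|P_jf\|^2 .
\]

\begin{lemma}\label{lem:apriori}
For all $f\in L^2$ we have
$N_\mu(f)^2\lesssim|\langle Mf,f\rangle|+\mu^4\|Mf\|^2$.
\end{lemma}

\begin{proof}
Let $u=vf$ and $w=R_0(\lambda)u$. By Plancherel's theorem,
\[
\|w\|^2=\frac1{4\pi^2}\int\frac{|\hat u(\xi)|^2}{|\xi|^8+\mu^8}\,d\xi
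\gtrsim\mu^{-6}\int_{|\xi|\le1}|\hat u(\mu\xi)|^2\,d\xi .
\]
For $|\xi|\le1$, Taylor's formula gives
\[
\hat u(\mu\xi)=\sum_{|\alpha|\le2}\frac{(-i\mu\xi)^\alpha}{\alpha!}\,m_\alpha(f)
+O(\mu^3\|f\|).
\]
The coefficients of a quadratic polynomial are controlled by its $L^2$ norm on
the unit disc. Therefore
\[
\sum_{|\alpha|\le2}\mu^{2|\alpha|}|m_\alpha(f)|^2\lesssim\mu^6\big(\|w\|^2+\|f\|^2\big).
\]
With \eqref{eq:mom} this yields $N_\mu(f)^2\lesssim\mu^4(\|w\|^2+\|f\|^2)$. Finally,
$\|f\|\lesssim\|Mf\|+\|w\|$ because $Uf=Mf-vw$, and
$\mu^4\|w\|^2=\im\langle Mf,f\rangle$ by \eqref{eq:Im}.
\end{proof}

\begin{lemma}\label{lem:ray}
In both cases, $DM^{-1}D$ is bounded as $\lambda\to0$ along $\arg\lambda=\pi/8$.
\end{lemma}

\begin{proof}
Let $Mf=Dh$. We have to show that $\|Df\|\lesssim\|h\|$. Since $\|D^*f\|=\|Df\|$ and
$\|D\|\lesssim\mu^{-1}$, Lemma \ref{lem:apriori} gives
\begin{equation}\label{eq:quad}
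N_\mu(f)^2\lesssim\|h\|\,\|Df\|+\|h\|^2 .
\end{equation}
In Case B we have $N_\mu(f)=\|Df\|$, and the claim follows.

In Case A put $L=|\log\lambda|$, and suppose that the claim fails. Then along a
sequence $\mu\to0$ there are $f$ and $h$, depending on $\mu$, with
\[
Mf=Dh,\qquad\|Df\|=\mu L,\qquad\|h\|=o(\mu L).
\]
By \eqref{eq:quad}, $N_\mu(f)=o(\mu L)$. Thus $\|P_0f\|=o(\mu^2L)$ and
$\|P_1f\|=o(\mu L)$. As
\[
\mu^2L^2=\|Df\|^2=\mu^{-2}\|P_0f\|^2+\|P_1f\|^2+\mu^2L^2\|(P_2+P_3)f\|^2,
\]
we obtain, using also \eqref{eq:mom},
\[
\|f\|\to1,\qquad m_0=o(\mu^2L),\qquad\mathbf m=o(\mu L),\qquad\tau=O(1).
\]
Moreover $P_0Dh$ is $o(L)$ times $v$, and $\|(I-P_0)Dh\|\to0$. Inserting all this in
\eqref{eq:first}, we find scalars $c$ such that
\[
\|T_0f+cv\|\to0,\qquad c=b_1\tau\log\lambda+o(L).
\]
The first relation shows that $c$ is bounded. The second then forces $\tau\to0$.

Pass to a subsequence along which $c$ converges and, by compactness, $vG_0vf$
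converges in $L^2$. Then $Uf$ converges, and so does $f$. The limit is a unit
vector $f_*$ whose moments $m_0$, $\mathbf m$ and $\tau$ vanish, and
$T_0f_*\in\C v$. By Proposition \ref{prop:sol} below, $H\phi=0$ has a nonzero
bounded solution. This is excluded in Case A.
\end{proof}

\subsection{From imaginary to real energies}
The operators $M_n(\lambda)$ and $D(\lambda)$ are holomorphic for
$|\arg\lambda|<\pi$. We consider them on the sector
$\Sigma'=\{\lambda\ne0:|\arg\lambda|\le\pi/8\}$.

Call a scalar or operator valued function \emph{of power-log type} if it is a
finite sum $A(\lambda)=\sum_{k\ge0}A_k(\lambda)(\log\lambda)^k$, where each $A_k$ is
holomorphic in a punctured disc about $0$ and has at most a pole at $0$. Sums and
products of such functions are of the same type. If $A\not\equiv0$, let $p$ be
the least power of $\lambda$ in the Laurent series of the $A_k$, and let $q$ be the
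largest $k$ for which this power occurs. Then
\begin{equation}\label{eq:lead}
A(\lambda)=\lambda^p(\log\lambda)^q\,\big(C+o(1)\big),\qquad C\ne0,
\end{equation}
as $\lambda\to0$, uniformly in $\Sigma'$.

\begin{lemma}\label{lem:transfer}
Suppose that $M_n$ is invertible and $DM_n^{-1}D$ is bounded for small $\lambda$ on
the ray $\arg\lambda=\pi/8$. Then the same holds for all small $\lambda\in\Sigma'$,
and $DM_n^{-1}D=O_1(1)$ for small $\lambda>0$.
\end{lemma}

\begin{proof}
Write $M_n=T+K$, where, identifying operators with their kernels,
\begin{align*}
T(\lambda)&=U+\sum_{1\le k\le n/2}b_k\lambda^{2k-2}\,v(x)|x-y|^{2k}\log|x-y|\,v(y),\\
K(\lambda)&=\sum_{0\le k\le n/2}(a_k+b_k\log\lambda)\lambda^{2k-2}\,v(x)|x-y|^{2k}v(y).
\end{align*}
Thus $T$ is a polynomial in $\lambda$ with $T(0)=T_0$. The operator $T_0$ is
self-adjoint and is a compact perturbation of $U$. So the orthogonal projection
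$\Pi$ onto its kernel has finite rank, and $T_0+\Pi$ is invertible. It follows that
$B(\lambda)=(T(\lambda)+\Pi)^{-1}$ is holomorphic near $0$, and
\[
M_nB=I+W,\qquad W=(K-\Pi)B .
\]
The function $W$ is of power-log type. Its range lies in the fixed
finite-dimensional space
\[
\mathcal X=\ker T_0+\operatorname{span}\{x^\alpha v:|\alpha|\le n\}.
\]
Let $Z(\lambda)$ be the restriction of $I+W$ to $\mathcal X$, and let $d=\det Z$. The
kernel of $I+W$ lies in $\mathcal X$. Hence $I+W$ is invertible exactly when
$d\ne0$, and then $(I+W)^{-1}=I-Z^{-1}W$. By Cramer's rule,
\[
DM_n^{-1}D=\frac Ad,\qquad A=DB\big(dI-(\operatorname{adj}Z)W\big)D .
\]
Both $A$ and $d$ are of power-log type. Neither vanishes identically, since $M_n$
is invertible on the given ray. Apply \eqref{eq:lead} to both. It shows that
$d\neq0$ for small $\lambda\in\Sigma'$, and that for some integers $p$ and $q$
\[
\|DM_n^{-1}D\|\sim|\lambda|^p\Big(\log\frac1{|\lambda|}\Big)^q
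\]
for these $\lambda$. The right side depends only on $|\lambda|$. It is bounded
on one ray, and therefore on all of them. Finally, for $\lambda>0$ the disc
$|\lambda'-\lambda|\le\lambda/4$ lies in $\Sigma'$, so Cauchy's estimate bounds the
derivative of $DM_n^{-1}D$ by $O(\lambda^{-1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
Let $E=D^{-1}(M-M_n)D^{-1}$. By Lemma \ref{lem:ray}, $D^{-1}MD^{-1}$ has a uniformly
bounded inverse for small $\lambda$ on the ray $\arg\lambda=\pi/8$. Since $E\to0$ by
\eqref{eq:err}, so does $D^{-1}M_nD^{-1}$. Lemma \ref{lem:transfer} then shows that
$Y=DM_n^{-1}D$ is $O_1(1)$ for small $\lambda>0$. Using \eqref{eq:err} again,
\[
DM^{-1}D=(I+YE)^{-1}Y=O_1(1)
\]
for small $\lambda>0$.
\end{proof}

\section{Bounded solutions at the threshold}\label{sec:sol}

It remains to justify the last step of Lemma \ref{lem:ray}. The computation is
the usual one for resonance functions; compare \cite[Section 5]{LSY} and
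\cite{CCWY}.

\begin{proposition}\label{prop:sol}
Let $0\ne f\in L^2$ and $c\in\C$ satisfy
\begin{equation}\label{eq:res}
\int vf=0,\qquad\int x\,vf=0,\qquad\int|x|^2vf=0,\qquad T_0f+cv=0 .
\end{equation}
Then $\phi=-G_0vf-c$ is a nonzero bounded solution of $H\phi=0$.
\end{proposition}

\begin{proof}
The last equation in \eqref{eq:res} says that $Uf=v\phi$. Hence $\phi\ne0$ and
$vf=V\phi$. The function $g(x)=|x|^2\log|x|$ satisfies $\Delta^2g=8\pi\delta_0$, so
$\Delta^2\phi=-vf=-V\phi$.

To see that $\phi$ is bounded, we claim that for $|x|\ge1$ and all $y$,
\[
g(x-y)=g(x)-y\cdot\nabla g(x)+|y|^2\log|x|+O(\langle y\rangle^3).
\]
If $|y|\le|x|/2$, this is Taylor's formula, because
$\nabla^2g(x)=2(\log|x|)I+O(1)$ and $\nabla^3g(x)=O(|x|^{-1})$. If $|y|>|x|/2$, each
term is $O(\langle y\rangle^3)$. Now integrate against $v(y)f(y)$. The three explicit
terms contribute nothing by \eqref{eq:res}, and $\langle y\rangle^3vf\in L^1$. So
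$G_0vf$ is bounded on $|x|\ge1$. For $|x|\le1$ it is enough to note that
$g(x-y)=O(\langle y\rangle^3)$.
\end{proof}

\begin{remark}\label{rem:proj}
In \cite[Definition 2.4]{LSY} the threshold types are described by projections
$Q\ge S_0\ge S_1\ge S_2\ge\cdots$, where $Q=I-P_0$. Zero is regular or of the first
kind in that sense exactly when $S_2=0$. Our proof applies under this hypothesis as
well. Indeed, the absence of bounded solutions was used only to exclude a nonzero
$f$ satisfying \eqref{eq:res}. Such an $f$ has
\[
Qf=f,\qquad\int|x-y|^2v(y)f(y)\,dy\equiv0,\qquad QT_0f=0 .
\]
Directly from that definition, it then lies in the ranges of $S_0$, $S_1$ and $S_2$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AS} M. Abramowitz and I. A. Stegun, \emph{Handbook of Mathematical
Functions}, National Bureau of Standards, Washington, 1964.

\bibitem{Ag} S. Agmon, Spectral properties of Schr\"odinger operators and
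scattering theory, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} 2 (1975),
151--218.

\bibitem{BKS} M. Ben-Artzi, H. Koch and J.-C. Saut, Dispersion estimates for fourth
order Schr\"odinger equations, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 330
(2000), 87--92.

\bibitem{CCWY} S. Chen, H. Cheng, Z. Wan and X. Yao, Decay estimates for the
two-dimensional beam equation with potentials, arXiv:2606.16793.

\bibitem{CHHZ} H. Cheng, S. Huang, T. Huang and Q. Zheng, Pointwise estimates for
the fundamental solutions of higher order Schr\"odinger equations in low odd
dimensions, arXiv:2401.04969.

\bibitem{CSWY} H. Cheng, A. Soffer, Z. Wu and X. Yao, The $L^p$-boundedness of wave
operators for higher order Schr\"odinger operator with zero singularities in low
even dimensions, arXiv:2611.35476.

\bibitem{CD} T. J. Christiansen and K. Datchev, Low energy resolvent expansions in
dimension two, arXiv:2312.13446.

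\bibitem{EG} M. B. Erdo\u{g}an and W. R. Green, Dispersive estimates for
Schr\"odinger operators in dimension two with obstructions at zero energy,
\emph{Trans. Amer. Math. Soc.} 365 (2013), 6403--6440.

\bibitem{EGT} M. B. Erdo\u{g}an, W. R. Green and E. Toprak, On the fourth order
Schr\"odinger equation in three dimensions: dispersive estimates and zero energy
resonances, \emph{J. Differential Equations} 271 (2021), 152--185.

\bibitem{FSY} H. Feng, A. Soffer and X. Yao, Decay estimates and Strichartz
estimates of fourth-order Schr\"odinger operator, \emph{J. Funct. Anal.} 274
(2018), 605--658.

\bibitem{GT} W. R. Green and E. Toprak, On the fourth order Schr\"odinger equation
in four dimensions: dispersive estimates and zero energy resonances,
\emph{J. Differential Equations} 267 (2019), 1899--1954.

\bibitem{JN} A. Jensen and G. Nenciu, A unified approach to resolvent expansions at
thresholds, \emph{Rev. Math. Phys.} 13 (2001), 717--754.

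\bibitem{LSY} P. Li, A. Soffer and X. Yao, Decay estimates for fourth-order
Schr\"odinger operators in dimension two, \emph{J. Funct. Anal.} 284 (2023), 109816.

\bibitem{Mo} E. Mourre, Absence of singular continuous spectrum for certain
self-adjoint operators, \emph{Comm. Math. Phys.} 78 (1981), 391--408.

\bibitem{MS} J. M\"uller and A. Strohmaier, The theory of Hahn meromorphic
functions, a holomorphic Fredholm theorem and its applications,
\emph{Anal. PDE} 7 (2014), 745--770.

\bibitem{Mu} M. Murata, Asymptotic expansions in time for solutions of
Schr\"odinger-type equations, \emph{J. Funct. Anal.} 49 (1982), 10--56.

\bibitem{Sch} W. Schlag, Dispersive estimates for Schr\"odinger operators in
dimension two, \emph{Comm. Math. Phys.} 257 (2005), 87--117.

\bibitem{SWY} A. Soffer, Z. Wu and X. Yao, Decay estimates for bi-Schr\"odinger
operators in dimension one, \emph{Ann. Henri Poincar\'e} 23 (2022), 2683--2744.

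\bibitem{St} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods,
Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{Va} B. R. Vainberg, \emph{Asymptotic Methods in Equations of Mathematical
Physics}, Gordon and Breach, New York, 1989.

\bibitem{WY} Z. Wan and X. Yao, Time-decay estimates for two-dimensional
fourth-order Schr\"odinger operators with threshold singularities,
arXiv:2608.18916.

\end{thebibliography}

\end{document}
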